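\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title{Symmetry-forced global rigidity is a generic property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetric bar and joint framework is globally rigid under forced symmetry if its bar lengths determine it, up to congruence, among all frameworks with the same symmetry. We prove that, for every symmetry group in every dimension $d$, either all or none of the symmetry-generic realizations of a graph with at least $d+1$ free vertex orbits have this property. This confirms a conjecture of Cruickshank, Kir\'aly, Schulze and Tanigawa, and it extends the theorem of Gortler, Healy and Thurston to point groups, helical groups and crystallographic groups. The proof restricts the edge function to the symmetric configurations and splits the stress matrix into blocks. The obvious symmetric form of the stress rank criterion turns out to be false. We replace it by an exact criterion in which the blocks are removed one at a time.
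\end{abstract}

\section{Introduction}

A bar and joint framework in $\R^d$ is `globally rigid' if the lengths of its bars determine it up to congruence. For frameworks with generic joints, R.~Connelly gave a sufficient condition for global rigidity in terms of the rank of a stress matrix \cite{Con}, and S.~Gortler, A.~Healy and D.~Thurston proved that this condition is also necessary \cite{GHT}. It follows that global rigidity is a `generic property': one generic realization of a graph is globally rigid if and only if all of them are.

The joints of a symmetric framework are not generic, so these theorems do not apply to it. The same obstacle arises for flexibility. There B.~Schulze \cite{Sch} removed it by restricting the edge function to the space of symmetric configurations, using the block structure that the symmetry group provides, and running the regular point argument of L.~Asimow and B.~Roth \cite{AR} inside this space. The corresponding question of uniqueness asks whether a symmetric framework is the only \emph{symmetric} framework with its bar lengths. It was recently studied by J.~Cruickshank, C.~Kir\'aly, B.~Schulze and S.~Tanigawa. They conjecture that this `forced-symmetric global rigidity' is a generic property as soon as there are at least $d+1$ vertex orbits \cite[Conjecture 1]{CKST}.

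In this paper we prove the conjecture for groups acting freely on the vertices (Corollary \ref{conj}). We deduce it from a necessary and sufficient condition (Theorem \ref{main}) which also covers infinite groups and actions that are not free. For the latter, the number of orbits has to be replaced by a condition on multiplicities.

Our starting point is the idea of \cite{Sch}, with the stress matrix in place of the rigidity matrix and the degree argument of \cite{GHT} in place of the argument of \cite{AR}. On the symmetric configurations the edge function depends on one Gram matrix for each irreducible constituent of the symmetry group, and the stress matrix has one block for each. Call a block `tight' if its kernel is as small as possible. If all blocks are tight, then Connelly's argument carries over, and if none is tight, then the degree argument carries over. The difficulty is the mixed case. Here the space on which a degree would be computed has a boundary, and the framework may well be globally rigid. We show that a tight block is determined by the bar lengths, whatever happens in the other blocks (Lemma \ref{peel}). It can therefore be projected away. The projected framework has more stresses, so further blocks may become tight, and the framework is globally rigid precisely when it is infinitesimally rigid and this process removes every block.

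Several ingredients are known. Lemma \ref{good} adapts an argument of \cite{Con}, and Lemmas \ref{flat} and \ref{degree} adapt \cite{GHT}. Stress matrices were block-diagonalized in \cite{CT}. For the translation group of a full lattice, stress characterizations of generic global rigidity are due to S.~Dewar, B.~Schulze, S.~Tanigawa and L.~Theran \cite{DSTT}; see also \cite{KST} for the plane. The new step is Lemma \ref{peel}. Its proof was suggested by Segre's theorem on centers of non-birational projections \cite{CC}.

The last section contains examples. They show that one stress does not suffice in the criterion, even for mirror symmetry in the plane, and that the hypotheses cannot be dropped.

\section{Definitions and preliminaries}

\subsection{Global rigidity}

Graphs are simple, but they may be infinite. A \emph{framework} in $\R^d$ is a pair $(G,p)$, where $G$ is a graph and $p:V(G)\to\R^d$ is any map.

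\begin{defin}
\emph{Two frameworks $(G,p)$ and $(G,q)$ are \emph{equivalent} if $\|p(a)-p(b)\|=\|q(a)-q(b)\|$ for all edges $\{a,b\}$ of $G$. They are \emph{congruent} if this holds for all pairs of vertices. A framework is \emph{globally rigid} if it is congruent to every framework in $\R^d$ that is equivalent to it.}
\end{defin}

For finite $G$, a \emph{stress} of $(G,p)$ is a weighting $\omega$ of the edges for which $p$ is a critical point of $\sum\omega_{ab}\|p(a)-p(b)\|^2$. Its \emph{stress matrix} is the Laplacian of $G$ with the weights $\omega$. The following is the theorem that we generalize. It is not used in the proofs.

\begin{theorem}\label{ght}\cite{Con,GHT}
A generic framework in $\R^d$ with $n\geq d+2$ joints is globally rigid if and only if it has a stress matrix of rank $n-d-1$.
\end{theorem}

\subsection{Dimension and degree}

We use the following standard facts on semi-algebraic sets \cite{BCR}. Taking closures, or images under semi-algebraic maps, does not raise the dimension. A semi-algebraic subset of $\R^k$ of measure zero lies in a proper algebraic subset, defined over the same field. A closed semi-algebraic subset of codimension at least two does not disconnect $\R^k$. An irreducible real algebraic set of dimension $\nu$ is a $\nu$-manifold near each non-singular point, and its singular points form a set of smaller dimension.

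We also need the degree modulo two (see \cite{OR,GHT}).

\begin{theorem}\label{mod2}
Let $F:Y\to Y'$ be a proper smooth map between manifolds without boundary of the same dimension, and let $Y'$ be connected. If $F$ is not surjective, then every regular value of $F$ has an even number of preimages.
\end{theorem}

\section{Frameworks with forced symmetry}

\subsection{Symmetric and symmetry-generic configurations}

Throughout, $\Gamma$ is a countable group and $\tau$ is a homomorphism from $\Gamma$ to the isometry group of $\R^d$. The group $\Gamma$ acts on the graph $G$ by automorphisms, with finitely many orbits of vertices and of edges. A configuration $p$ is \emph{symmetric} if
\[
p(\gamma a)=\tau(\gamma)\big(p(a)\big)\quad\textrm{for all }\gamma\in\Gamma,\ a\in V(G).
\]
The symmetric configurations form a finite-dimensional affine space $\mathcal{X}$, which we assume to be non-empty. For finite $\Gamma$ this is the space of fully symmetric configurations used in \cite{Sch}. Choose representatives $e=\{a_e,b_e\}$ of the $N$ edge orbits. The \emph{edge function} is
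\[
f:\mathcal{X}\to\R^N,\qquad f(p)=\big(\|p(a_e)-p(b_e)\|^2\big)_e .
\]

\begin{defin}
\emph{Let $p\in\mathcal{X}$. The framework $(G,p)$ is \emph{$\tau$-globally rigid} if every $q\in\mathcal{X}$ with $f(q)=f(p)$ is congruent to $p$. It is \emph{$\tau$-generic} if $p$ lies in no proper algebraic subset of $\mathcal{X}$ defined over the field $\mathbb{F}$ generated by the coefficients of the maps $\tau(\gamma)$.}
\end{defin}

For a free action, $\tau$-generic means that the coordinates of a set of orbit representatives are algebraically independent over $\mathbb{F}$. The notion does not change if $\mathbb{F}$ is replaced by its real closure $\overline{\mathbb{F}}$.

\subsection{The blocks}

Let $U_0$ be a minimal non-empty $\tau$-invariant affine subspace of $\R^d$, and move the origin into $U_0$. For finite $\Gamma$ we have $U_0=\{0\}$. The action is the product of an affine action on $U_0$ and an orthogonal representation on $U_0^\perp$. We split the latter into its isotypic components:
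\[
\R^d=U_0\oplus U_1\oplus\dots\oplus U_r,\qquad U_i=\rho_i^{\oplus m_i}\quad(i\geq1).
\]
Here the $\rho_i$ are inequivalent irreducible real representations and $m_i\geq1$. Let $T$ be the space of vectors fixed by the linear parts of all $\tau(\gamma)$. Let $H$ be the compact group of orthogonal maps which fix $U_0$ pointwise and commute with $\tau$.

\begin{lemma}\label{cong}
Two configurations $p,q\in\mathcal{X}$ are congruent if and only if $q=h\circ p+t$ for some $h\in H$ and $t\in T$.
\end{lemma}

\emph{Proof.} Only necessity needs a proof. If $p$ and $q$ are congruent, then there is an equivariant isometry between their affine hulls which takes $p$ to $q$. The orthogonal complements of the two hulls are isomorphic representations, by semisimplicity, and they are isometrically isomorphic by polar decomposition. So we obtain an isometry $c$ of $\R^d$ which commutes with $\tau$ and satisfies $q=c\circ p$.

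A non-negative invariant quadratic function on a minimal invariant affine subspace is constant, because its minima form a non-empty invariant affine subspace. Apply this to the squared distance from $U_0$ on $c(U_0)$. It gives $c(U_0)=U_0+t'$ with $t'\in T\cap U_0^\perp$. Hence $c$ is the product of an isometry $c_0$ of $U_0$ and a map $u\mapsto hu+t'$ of $U_0^\perp$ with $h\in H$. Now apply the same observation to $\|c_0(u)-u\|^2$ on $U_0$. It shows that $c_0$ is a translation, and its vector lies in $T$ because $c_0$ commutes with $\tau$. $\square$

\medskip
From now on we work modulo translations by $T$. Then
\[
\mathcal{X}/T=X_0\times X_1\times\dots\times X_r,\qquad f(p)=f_0(p_0)+\dots+f_r(p_r),
\]
where $p_i\in X_i$ is the projection of $p$ to $U_i$ and $f_i$ is its edge function. We call the factors \emph{blocks}. The space $X_0$ is affine and $f_0$ is a quadratic polynomial map.

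For $i\geq1$, let $\D_i\in\{\R,\mathbb{C},\mathbb{H}\}$ be the endomorphism algebra of $\rho_i$. Let $W_i$ be the space of equivariant maps $V(G)\to\rho_i$, taken modulo constants if $\rho_i$ is trivial. It is a right vector space over $\D_i$, with $\lambda$ acting by composition with $\bar\lambda$. Denote its dimension over $\D_i$ by $w_i$. After choosing a basis, we may regard $p_i\in X_i=W_i^{m_i}$ as a $w_i\times m_i$ matrix $P_i$ over $\D_i$.

The group $H$ is the product of the unitary groups $H_i$ of $\D_i^{m_i}$, which act by right multiplication. The orbit of $P_i$ is determined by the \emph{Gram matrix} $Q_i=P_iP_i^*$. Unit scalars are isometries of $\rho_i$. So the squared length of an edge $e$ is a Hermitian form on $W_i$, with matrix $S_{e,i}$ say, and
\begin{equation}\label{linear}
f_i(p_i)=\ell_i(Q_i),\qquad\textrm{where}\quad \ell_i(Q)=\big(\mathrm{Re}\,\mathrm{tr}(S_{e,i}Q)\big)_e\ \textrm{ is linear in }Q.
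\end{equation}
We put $\D_0=\R$ and $m_0=0$, and we let $H_0$ be trivial. Let $\mathcal{I}$ consist of $1,\dots,r$, together with $0$ if $X_0$ is not a point.

\begin{defin}
\emph{The pair $(G,\tau)$ is \emph{ample} if $w_i>m_i$ for $i=1,\dots,r$.}
\end{defin}

\begin{examp}\label{mirror}
\emph{Let $\Gamma=\mathbb{Z}_2$ act on the plane by $(x,y)\mapsto(-x,y)$, and freely on $G$ with orbits $\{v_a,v_a'\}$, $a=1,\dots,n$. There are two blocks, each with $m_i=1$. The $x$-block has $W_x=\R^n$, and the $y$-block has $W_y=\R^n/\R(1,\dots,1)$. An edge $\{v_a,v_b\}$ contributes the form $(\xi_a-\xi_b)^2$ to both blocks. An edge $\{v_a,v_b'\}$ contributes $(\xi_a+\xi_b)^2$ to the $x$-block and $(\xi_a-\xi_b)^2$ to the $y$-block. The pair is ample if and only if $n\geq3$.}
\end{examp}

\subsection{The block form of a stress matrix}

Assume that $(G,\tau)$ is ample. For $I\subseteq\mathcal{I}$, put
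\[
X_I=\prod_{i\in I}X_i,\qquad H_I=\prod_{i\in I}H_i,\qquad f_I=\sum_{i\in I}f_i .
\]
The component $p_I\in X_I$ of $p$ is the projection of the framework to $\bigoplus_{i\in I}U_i$, and $f_I$ is its edge function.

The points $p\in X_I$ for which every $P_i$ has rank $m_i$ form an open set on which $H_I$ acts freely. The quotient is a manifold $M_I=\prod_{i\in I}M_i$. Here $M_0=X_0$, and for $i\geq1$, $M_i$ consists of the positive semidefinite Hermitian $w_i\times w_i$ matrices of rank $m_i$. We write $[p]$ for the class of $p$, and $F_I:M_I\to\R^N$ for the map induced by $f_I$.

\begin{defin}
\emph{A point $p\in X_I$ is \emph{infinitesimally rigid} if $[p]\in M_I$ and $dF_I$ is injective at $[p]$. It is \emph{determined} if $f_I^{-1}(f_I(p))=H_I\,p$. A \emph{stress} of $p$ is a vector $\omega\in\R^N$ such that $p$ is a critical point of $\omega\cdot f_I$.}
\end{defin}

By Lemma \ref{cong}, a framework is $\tau$-globally rigid if and only if it is determined as a point of $X_\mathcal{I}$.

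The Hessian $\Omega(\omega)$ of $\omega\cdot f_I$ is a symmetric bilinear form which depends linearly on $\omega$ and does not depend on $p$. It is block-diagonal. Its block on $X_0$ is the Hessian $\Omega_0(\omega)$ of $\omega\cdot f_0$. For $i\geq1$, its block on $X_i$ consists, up to a factor $2$, of $m_i$ copies of
\[
\Omega_i(\omega)=\sum_e\omega_eS_{e,i}.
\]
We write $K_i(\omega)=\ker\Omega_i(\omega)$. If $\omega$ is a stress of $p$, then the columns of $P_i$ lie in $K_i(\omega)$, and the set of all points with the stress $\omega$ is
\begin{equation}\label{crit}
C(\omega)=p+\ker\Omega(\omega)=\big(p_0+K_0(\omega)\big)\times\prod_{i\in I\setminus\{0\}}K_i(\omega)^{m_i}.
\end{equation}
The first factor is omitted if $0\notin I$.

\begin{defin}
\emph{Block $i$ is \emph{tight} for $\omega$ if $\dim_{\D_i}K_i(\omega)=m_i$.}
\end{defin}

For the trivial group there is one block, and tightness is the rank condition of Theorem \ref{ght}.

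\section{Detection of global rigidity}

In this section $(G,\tau)$ is ample, unless we say otherwise. In the lemmas we fix a non-empty set $I\subseteq\mathcal{I}$ and omit it from the notation. We put $\nu=\dim M$, so that $\dim X=\nu+\dim H$.

The points that are not infinitesimally rigid form an algebraic subset of $X$. If it is proper, we call $I$ \emph{rigid}. Subsets of a rigid set are rigid, because $dF$ is the sum of the differentials of the blocks.

\begin{lemma}\label{flex}
If $I$ is not rigid, then almost no $p\in X$ is determined.
\end{lemma}

\emph{Proof.} This is the regular point argument of \cite{AR,Sch}. For almost every $p$, the rank of $dF$ is constant near $[p]$ and smaller than $\nu$. So the fibre of $F$ through $[p]$ is locally a manifold of positive dimension. $\square$

\medskip
In the remaining lemmas we assume that $I$ is rigid.

\begin{lemma}\label{good}
There is an open set $X'\subseteq X$ of full measure such that the following hold whenever $p\in X'$, $q\in X$ and $f(q)=f(p)$:
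\begin{itemize}
\item[(i)] $q$ is infinitesimally rigid;
\item[(ii)] there is a diffeomorphism $\psi$ from a neighborhood of $[p]$ in $M$ onto a neighborhood of $[q]$, with $\psi([p])=[q]$ and $F\circ\psi=F$;
\item[(iii)] $p$ and $q$ have the same stresses.
\end{itemize}
Moreover, $f:X\to\R^N$ is proper.
\end{lemma}

\emph{Proof.} The Zariski closure $Z$ of $f(X)$ is irreducible of dimension $\nu$. Let $E\subset X$ be the set of points that are not infinitesimally rigid. Its image in $M$ has dimension less than $\nu$, and so does the set of tuples of Gram matrices in which some rank drops. Hence $\dim f(E)<\nu$.

Let $Z'$ be the closure of the union of $f(E)$ and the singular set of $Z$, and put $X'=X\setminus f^{-1}(Z')$. Outside $E$ the map $F$ is an immersion, and $\dim Z'<\nu$. So $X'$ has full measure. Statement (i) holds by construction.

Near $f(p)$ the set $Z$ is a $\nu$-manifold, and $F$ is a local diffeomorphism to it at both $[p]$ and $[q]$. This gives (ii). The stresses of both points are the vectors normal to $Z$ at $f(p)$, which gives (iii).

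By (i), the fibre of $f$ through a point of $X'$ has a discrete semi-algebraic image in $M$. It is therefore a finite union of compact orbits, and it contains no line. So the affine map which sends $p$ to its tuple of edge vectors is injective. Since $f$ lists the squared norms of these vectors, it is proper. $\square$

\medskip
Next we make the notion of a generic stress precise. Choose $\nu$ columns of the Jacobian of $f$ which are independent at some point. Let $O$ be the Zariski open set of infinitesimally rigid points at which they are independent. The pairs $(p,\omega)$ with $p\in O$ and $\omega$ a stress of $p$ form a vector bundle $\Sigma$ over $O$ of rank $N-\nu$. Thus
\begin{equation}\label{dimsigma}
\dim\Sigma=N+\dim H .
\end{equation}
Let $k_i$ be the minimum of $\dim_{\D_i}K_i(\omega)$ over $\Sigma$, so that $k_i\geq m_i$. Let $\Sigma^\circ$ be the open subset of $\Sigma$ on which all these minima are attained.

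The orthogonal projection $\Pi(p)$ of $\R^N$ onto the stress space of $p$ is a rational function of $p\in O$. So each $\Omega_i(\Pi(p)\eta)$ has maximal rank for all $(p,\eta)\in O\times\R^N$ outside a proper algebraic subset. Hence the projection $O^\circ$ of $\Sigma^\circ$ to $X$ is open and has full measure.

We say that $j$ is \emph{tight in $I$} if $k_j=m_j$. In this case almost every $p$ has a stress for which block $j$ is tight, and otherwise almost no $p$ has one.

The following lemma is the main step. It assumes nothing about the kernels of the other blocks.

\begin{lemma}\label{peel}
Let $j$ be tight in $I$ and let $p\in X'\cap O^\circ$. Then every $q\in X$ with $f(q)=f(p)$ satisfies $q_j\in H_j\,p_j$.
\end{lemma}

\emph{Proof.} Let $\omega$ be a stress of $p$ for which block $j$ is tight. By Lemma \ref{good}, it is also a stress of $q$. If $j=0$, then (\ref{crit}) gives $q_0=p_0$.

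Let $j\geq1$, and put $m=m_j$. The Gram matrices of $p_j$ and $q_j$ have rank $m$, so both have the column space $K=K_j(\omega)$. Choose a basis of $W_j$ which begins with a basis of $K$. The two Gram matrices then have the form
\[
\begin{pmatrix}R&0\\0&0\end{pmatrix}\quad\textrm{and}\quad\begin{pmatrix}R'&0\\0&0\end{pmatrix},
\]
with $R$ and $R'$ positive definite of size $m$. We must show that $R=R'$.

Let $\pi$ be the map from $M$ to the Grassmannian of $W_j$ which takes the column space of $Q_j$, and let $\psi$ be as in Lemma \ref{good}. The argument just given applies to all points near $p$, since $X'\cap O^\circ$ is open. Therefore
\begin{equation}\label{pipsi}
\pi\circ\psi=\pi\quad\textrm{near }[p].
\end{equation}

At both Gram matrices, the tangent space of $M_j$ is the same space $\mathcal{T}$ of matrices
\[
v=\begin{pmatrix}A&B^*\\B&0\end{pmatrix},\qquad A=A^*,\quad B\textrm{ of size }(w_j-m)\times m .
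\]
We regard $\mathcal{T}$ as a subspace of the tangent space of $M$, both at $[p]$ and at $[q]$. By (\ref{linear}), both $dF_{[p]}$ and $dF_{[q]}$ restrict to $\ell_j$ on $\mathcal{T}$. In the usual chart of the Grassmannian at $K$,
\begin{equation}\label{dpi}
d\pi_{[p]}(v)=BR^{-1},\qquad d\pi_{[q]}(v)=B(R')^{-1}.
\end{equation}

Let $L_p=\ker d\pi_{[p]}$ and $L_q=\ker d\pi_{[q]}$. These spaces contain the tangent directions of all blocks other than $j$. By (\ref{pipsi}) we have $d\psi(L_p)=L_q$, and hence
\begin{equation}\label{same}
dF_{[p]}(L_p)=dF_{[q]}(L_q).
\end{equation}

Take any $v\in\mathcal{T}$ at $[p]$. Write $d\psi(v)=v'+u$, where $v'\in\mathcal{T}$ and $u$ is tangent to the other blocks at $[q]$. From $F\circ\psi=F$ we get $\ell_j(v)=\ell_j(v')+dF_{[q]}(u)$. Since $u\in L_q$, equation (\ref{same}) gives
\[
dF_{[p]}(v-v')=dF_{[q]}(u)\in dF_{[p]}(L_p).
\]
The map $dF_{[p]}$ is injective, so $v-v'\in L_p$. By (\ref{dpi}), this means that $v$ and $v'$ have the same lower left block $B$.

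On the other hand, (\ref{pipsi}) gives $d\pi_{[p]}(v)=d\pi_{[q]}(v')$. Thus $BR^{-1}=B(R')^{-1}$ for every $B$. Since $w_j>m$, the matrices $B$ have at least one row, and we conclude that $R=R'$. $\square$

\medskip
It remains to treat the case in which no block is tight. We first show that the points with a given generic stress have their edge vectors of squared lengths in a small affine subspace.

\begin{lemma}\label{flat}
Let $(p,\omega)\in\Sigma^\circ$ and $\mu=\dim C(\omega)-\dim H$. Then $f(C(\omega))$ lies in an affine subspace of $\R^N$ of dimension $\mu$.
\end{lemma}

\emph{Proof.} Let $(\dot p,\dot\omega)$ be the tangent vector of a curve $(p_t,\omega_t)$ in $\Sigma^\circ$ through $(p,\omega)$. Differentiating $\omega_t\cdot df_{p_t}=0$ gives
\begin{equation}\label{diff}
\dot\omega\cdot df_p(u)+\Omega(\omega)(\dot p,u)=0\quad\textrm{for all }u.
\end{equation}
If $\dot\omega=0$, then $\dot p\in\ker\Omega(\omega)$. So, by (\ref{dimsigma}), the vectors $\dot\omega$ that occur form a subspace $S\subseteq\R^N$ with
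\[
\dim S\geq N+\dim H-\dim C(\omega)=N-\mu .
\]

Now let $u\in\ker\Omega(\omega)$ and $\dot\omega\in S$. Equation (\ref{diff}) gives $\dot\omega\cdot df_p(u)=0$. The forms $\Omega(\omega_t)$ have constant rank, so $u$ extends to a smooth family $u_t\in\ker\Omega(\omega_t)$. Differentiating $\Omega(\omega_t)(u_t,u_t)=0$ gives $\Omega(\dot\omega)(u,u)=0$. As $f$ is quadratic,
\[
\dot\omega\cdot\big(f(p+u)-f(p)\big)=\dot\omega\cdot df_p(u)+\tfrac12\Omega(\dot\omega)(u,u)=0 .
\]
Hence $f(C(\omega))\subseteq f(p)+S^\perp$, which has dimension at most $\mu$. Its dimension is exactly $\mu$, because $df_p$ has rank $\mu$ on the tangent space of $C(\omega)$. $\square$

\begin{lemma}\label{degree}
If no block is tight in $I$, then no $p\in X'\cap O^\circ$ is determined.
\end{lemma}

\emph{Proof.} Choose $\omega$ with $(p,\omega)\in\Sigma^\circ$. Let $\Lambda$ be the $\mu$-dimensional affine space of Lemma \ref{flat}, and let $\overline Y=C(\omega)/H$. By (\ref{crit}), the factors of $\overline Y$ are an affine space of dimension $k_0$ (if $0\in I$) and, for each $i\in I\setminus\{0\}$, the positive semidefinite $k_i\times k_i$ matrices of rank at most $m_i$.

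The subset $Y$ on which all these ranks equal $m_i$ is a submanifold of $M$ of dimension $\mu$. We have $\mu\geq1$, since $k_i>m_i$ for all $i\in I$. If $\delta=\dim_\R\D_i$, then the positive semidefinite $k\times k$ matrices of rank $s$ over $\D_i$ form a manifold of dimension
\[
\delta s(k-s)+s+\delta s(s-1)/2 .
\]
Lowering the rank from $s$ to $s-1$ lowers this number by $\delta(k-s)+1$. Since $k_i>m_i$, it follows that $\dim(\overline Y\setminus Y)\leq\mu-2$.

The map $\overline F:\overline Y\to\Lambda$ induced by $f$ is proper, by Lemma \ref{good}. So $Z=\overline F(\overline Y\setminus Y)$ is closed and has codimension at least two in $\Lambda$. Therefore $\Lambda\setminus Z$ is connected, and
\[
F:\ Y\setminus\overline F^{-1}(Z)\longrightarrow\Lambda\setminus Z
\]
is a proper smooth map of $\mu$-manifolds. The image of $\overline F$ lies in the non-negative orthant of $\R^N$. The space $\Lambda$ does not, since it contains a line. So the map is not surjective.

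By Lemma \ref{good}(i), every point in the fibre of $f(p)$ is infinitesimally rigid. Hence $f(p)\notin Z$, and $f(p)$ is a regular value. By Theorem \ref{mod2} it has an even number of preimages. One of them is $[p]$, so there is another. $\square$

\begin{theorem}\label{main}
Let $(G,\tau)$ be ample and let $(G,p)$ be $\tau$-generic. Then $(G,p)$ is $\tau$-globally rigid if and only if the following two conditions hold:
\begin{itemize}
\item[(i)] $p$ is infinitesimally rigid;
\item[(ii)] $\mathcal{I}$ can be ordered as $i_1,\dots,i_s$ so that, for each $t$, the projection $p_{\{i_1,\dots,i_t\}}$ has a stress for which block $i_t$ is tight.
\end{itemize}
Either all $\tau$-generic realizations of $G$ are $\tau$-globally rigid, or none is.
\end{theorem}

\emph{Proof.} If $\mathcal{I}$ is not rigid, then (i) always fails, and almost no point is determined by Lemma \ref{flex}.

Suppose that $\mathcal{I}$ is rigid, so that all its subsets are rigid. Call the empty set \emph{admissible}. Call a non-empty set $I$ admissible if some $j$ is tight in $I$ and $I\setminus\{j\}$ is admissible. We prove two claims by induction on $|I|$. Both are trivial for the empty set.

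First, if $I$ is admissible, then almost every $p\in X_I$ is determined. Let $j$ be as in the definition and put $J=I\setminus\{j\}$. For almost every $p$, the conclusion of Lemma \ref{peel} holds and $p_J$ is determined. If $f_I(q)=f_I(p)$, then $q_j\in H_jp_j$. Hence $f_J(q_J)=f_J(p_J)$, and so $q_J\in H_Jp_J$.

Second, if the determined points of $X_I$ have positive measure, then $I$ is admissible. By Lemma \ref{degree}, some $j$ is tight in $I$. Put $J=I\setminus\{j\}$. If $p$ is determined, then so is $p_J$, because a second solution $q_J$ would give the second solution $(q_J,p_j)$. So the determined points of $X_J$ have positive measure, and $J$ is admissible by induction.

Thus, in all cases, one of the following holds. Either almost every $p$ is determined and satisfies (i) and (ii), or almost every $p$ is not determined and fails (i) or (ii).

Finally, the linear span of the maps $\tau(\gamma)$ has a finite basis defined over $\mathbb{F}$. By the transfer principle for real closed fields, the decomposition into blocks can be chosen over $\overline{\mathbb{F}}$. The exceptional points then form a semi-algebraic set of measure zero defined over $\overline{\mathbb{F}}$. Such a set contains no $\tau$-generic point. $\square$

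\begin{remark}
\emph{The proof shows that if $I$ is admissible, then so is $I\setminus\{j\}$ for every $j$. So the order in (ii) can be found greedily. One chooses a generic stress, removes any tight block, and repeats. There are at most $d$ rounds, and each consists of rank computations.}
\end{remark}

We can now prove the conjecture of \cite{CKST}. Ampleness is not assumed here.

\begin{cor}\label{conj}
Suppose that $\Gamma$ acts freely on at least $d+1$ vertex orbits of $G$. Then either all $\tau$-generic realizations of $G$ in $\R^d$ are $\tau$-globally rigid, or none is.
\end{cor}

\emph{Proof.} An equivariant map can take arbitrary values at representatives of the free orbits. So if $\rho_i$ is non-trivial, then $w_i\geq d+1>m_i$. If $\rho_i$ is trivial and there are $n$ vertex orbits in total, then $w_i=n-1\geq d\geq m_i$. Hence $(G,\tau)$ is ample and Theorem \ref{main} applies, unless $\tau$ is trivial and $n=d+1$.

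In the remaining case there is one block. Its Gram matrix ranges over all positive semidefinite $d\times d$ matrices, and it is positive definite for generic $p$. By (\ref{linear}), such a point is determined if and only if $\ell_1$ is injective. This does not depend on $p$. $\square$

\medskip
If there is only one block, then the criterion has the form of Theorem \ref{ght}. This happens for rotation groups in the plane, for central symmetry and for the polyhedral groups. It also happens for all crystallographic groups, where we obtain more.

\begin{cor}\label{cryst}
Let $\tau(\Gamma)$ be a crystallographic group, and let $G$ have any finite number of orbits. A $\tau$-generic framework $(G,p)$ is $\tau$-globally rigid if and only if it is infinitesimally rigid and has a stress with $\Omega_0(\omega)$ non-singular. Whether this holds is independent of the $\tau$-invariant Euclidean metric on $\R^d$, that is, of the lattice parameters.
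\end{cor}

\emph{Proof.} There is no proper invariant affine subspace, so $r=0$ and the pair is ample. The first statement is Theorem \ref{main}.

Any other invariant inner product has the form $\langle S\,\cdot,\cdot\rangle$, where $S$ is invertible and commutes with the linear parts of $\tau$. Composition with $S$ is an automorphism of the direction space of $X_0$. The change of metric replaces $df_p(u)$ by $df_p(Su)$, and $\Omega_0(\omega)(u,u')$ by $\Omega_0(\omega)(u,Su')$. So it changes neither the ranks nor the stresses. $\square$

\medskip
By Theorem \ref{main} it suffices to examine one $\tau$-generic realization, and we are free to choose a convenient one. This transfers an argument of T.~Jord\'an and S.~Vill\'anyi \cite{JV} to symmetric frameworks.

\begin{cor}\label{path}
Let $G'$ be a $\Gamma$-invariant subgraph of $G$ such that $(G',\tau)$ is ample and its $\tau$-generic realizations are infinitesimally rigid. Let $a,b\in V(G')$ be joined by a path in $G$ whose interior vertices lie in distinct free orbits outside $G'$. Then adding the orbit of the edge $\{a,b\}$ to $G$ does not affect $\tau$-generic global rigidity.
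\end{cor}

\emph{Proof.} The pair $(G,\tau)$ is ample, since $(G',\tau)$ is. Adding edges preserves global rigidity, so assume that the larger graph is $\tau$-generically globally rigid.

Fix a $\tau$-generic realization $p'$ of $G'$. By Lemma \ref{good}, only finitely many congruence classes of symmetric frameworks are equivalent to it. So there is an $\varepsilon>0$ such that, in each of them, the distance between $a$ and $b$ either equals $\|p'(a)-p'(b)\|$ or differs from it by more than $\varepsilon$.

Extend $p'$ to a $\tau$-generic realization $p$ of $G$ in which the interior vertices of the path are very close to $p'(a)$. All bars of the path except the last are then very short. By the triangle inequality, the distance between $a$ and $b$ in any symmetric framework equivalent to $(G,p)$ is within $\varepsilon$ of $\|p(a)-p(b)\|$, and hence equal to it. So $(G,p)$ is $\tau$-globally rigid, and Theorem \ref{main} gives the result. $\square$

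\section{Examples}

One might expect every generic $\tau$-globally rigid framework to have a single stress for which all blocks are tight. The first example shows that this is false.

\begin{examp}
\emph{Take the mirror symmetry of Example \ref{mirror} with $n\geq3$. Let $G$ consist of the complete graph on $\{v_1',v_1,\dots,v_n\}$ and its mirror image, and let $p$ be $\tau$-generic.}

\emph{If $q$ is symmetric and equivalent to $p$, then some isometry takes $p$ to $q$ on this complete graph. It preserves the mirror, which is the perpendicular bisector of the joints $v_1$ and $v_1'$ in both frameworks. So it commutes with the reflection, and it takes all of $p$ to $q$. Thus $(G,p)$ is $\tau$-globally rigid.}

\emph{Now let $\omega$ be any stress, and write $p(v_a)=(x_a,y_a)$. By Example \ref{mirror}, the forms $\Omega_x(\omega)$ and $\Omega_y(\omega)$ agree on the hyperplane $\xi_1=0$. The vector $\eta=(y_a-y_1)_a$ lies in this hyperplane and in the kernel of $\Omega_y(\omega)$. So $\eta$ is $\Omega_x(\omega)$-orthogonal to the hyperplane. It is also orthogonal to $x\in K_x(\omega)$, which lies outside the hyperplane. Hence $K_x(\omega)$ contains the independent vectors $x$ and $\eta$, and the $x$-block is not tight for any stress of $p$. It becomes tight only after the $y$-block has been removed.}
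\end{examp}

The same phenomenon occurs for every framework that is periodic in some directions but not in all.

\begin{examp}
\emph{Let $\Gamma=\mathbb{Z}^k$, $0<k<d$, act by the translations of a lattice of rank $k$, and freely on $G$ with $n\geq d-k+2$ orbits. Then $U_0$ is the span of the lattice, and $U_1$ is trivial with $m_1=d-k$. The matrix $\Omega_1(\omega)$ is the weighted Laplacian $L(\omega)$ of the quotient graph, taken modulo constants. Up to a factor, $\Omega_0(\omega)$ consists of $k$ copies of it. So block $0$ is never tight while block $1$ is present. By Theorem \ref{main}, a $\tau$-generic framework is $\tau$-globally rigid if and only if it is infinitesimally rigid, it has a stress with $\mathrm{rank}\,L(\omega)=n-1-d+k$, and its projection to $U_0$ has a stress with $\mathrm{rank}\,L(\omega)=n-1$.}
\end{examp}

The last two examples show what can happen when $w_i=m_i$ for some block. The first explains the bound $d+1$ in the conjecture, and we claim no novelty for it.

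\begin{examp}
\emph{Let $d\geq2$, and let $\mathbb{Z}_2$ act on $\R\times\R^{d-1}$ by $(x,y)\mapsto(-x,y)$. Take $d$ free orbits $\{v_a,v_a'\}$, with all edges $\{v_a,v_b\}$, $\{v_a',v_b'\}$ and $\{v_a,v_a'\}$. Write $p(v_a)=(x_a,y_a)$. In an equivalent symmetric framework, each $x_a$ can change only by a sign.}

\emph{If all $x_a$ are near $1$ and all $y_a$ are near $0$, then the bars $\{v_a,v_b\}$ are short and force all signs to agree. So the framework is $\tau$-globally rigid. Suppose instead that the $y_a$ span a simplex and the $x_a$ are small and non-zero. Then a change of the sign of $x_1$ can be compensated by a small change of this simplex. It alters the distance between $v_1$ and $v_2'$, so the framework is not $\tau$-globally rigid. Both situations occur on open sets. Hence $d+1$ cannot be lowered to $d$ in Corollary \ref{conj}.}
\end{examp}

\begin{examp}
\emph{For mirror symmetry in the plane, take one free orbit $\{u,u'\}$ and three vertices $a,b,c$ on the mirror. Use the edges $ac$, $cb$, $ua$, $ub$ and their images. Add any number of further vertices on the mirror, each joined to $a$ and $c$. Up to congruence, the only candidate for a second realization reflects $b$ in $c$. It exists if and only if the bars $ua$ and $ub$ can span the new distance between $a$ and $b$.}

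\emph{Place $a,b,c$ near the heights $0,1,10$, so that the new distance is about $19$. The second realization exists if $u$ is near $(100,0)$, and it does not exist if $u$ is near $(1,0)$. So for actions that are not free, no bound on the total number of orbits can replace ampleness.}
\end{examp}

Theorem \ref{main} is an algebraic criterion. The problem of finding a combinatorial characterization of forced-symmetric global rigidity in the plane, also posed in \cite{CKST}, is not settled here.

\begin{thebibliography}{99}

\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, \emph{Trans. Amer. Math. Soc.} 245 (1978), 279--289.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CC} A. Calabri and C. Ciliberto, On special projections of varieties: epitome to a theorem of Beniamino Segre, \emph{Adv. Geom.} 1 (2001), 97--106.

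\bibitem{Con} R. Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{CT} R. Connelly and M. Terrell, Globally rigid symmetric tensegrities, \emph{Structural Topology} 21 (1995), 59--78.

\bibitem{CKST} J. Cruickshank, C. Kir\'aly, B. Schulze and S. Tanigawa, On unique realisations of graphs under symmetry constraints, arXiv:2611.32559, 2026.

\bibitem{DSTT} S. Dewar, B. Schulze, S. Tanigawa and L. Theran, Uniquely realisable crystalline structures, preprint, 2025.

\bibitem{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing generic global rigidity, \emph{Amer. J. Math.} 132 (2010), 897--939.

\bibitem{JV} T. Jord\'an and S. Vill\'anyi, Globally linked pairs of vertices in generic frameworks, \emph{Combinatorica} 44 (2024), 817--838.

\bibitem{KST} V. E. Kaszanitzky, B. Schulze and S. Tanigawa, Global rigidity of periodic graphs under fixed-lattice representations, \emph{J. Combin. Theory Ser. B} 146 (2021), 176--218.

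\bibitem{OR} E. Outerelo and J. M. Ruiz, \emph{Mapping Degree Theory}, Graduate Studies in Mathematics 108, Amer. Math. Soc., 2009.

\bibitem{Sch} B. Schulze, Symmetry as a sufficient condition for a finite flex, \emph{SIAM J. Discrete Math.} 24 (2010), 1291--1312.

\end{thebibliography}

\end{document}
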